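\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Br}{\mathit{Br}}
\DeclareMathOperator{\Push}{Push}

\title{A short proof that Brunnian mapping classes\\ are pseudo-Anosov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Whittlesey's theorem that Brunnian mapping classes provide nontrivial, normal, all pseudo-Anosov subgroups for the sphere with at least five punctures and for the closed surface of genus two. Suppose that a Brunnian class preserves an essential curve. Forgetting a point on one side of the curve shows that it acts on a free group by conjugation. Forgetting a point on the other side shows that it fixes a nonabelian subgroup pointwise. Hence it is trivial. The genus two case follows by lifting foliations.
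\end{abstract}

\noindent{\small\textbf{AMS classification:} 57K20, 20F36\\
\textbf{Keywords:} mapping class group, pseudo-Anosov, Brunnian, point pushing}

\section{Introduction}

Can a nontrivial normal subgroup of a mapping class group consist only of pseudo-Anosov elements and the identity? This question of Penner, Long and McCarthy (see \cite{Long}) was first answered by Whittlesey \cite{W}. Her examples come from \emph{Brunnian} mapping classes of the sphere, the classes that die whenever one marked point is forgotten. Dahmani, Guirardel and Osin \cite{DGO} later found examples in higher genus by a different construction. We reprove both of Whittlesey's theorems; the notation is explained in Section 2.

\begin{thm}[Whittlesey]\label{sphere}
Let $n\ge5$. Then $\Br(S^2,n)$ is a nontrivial normal subgroup of $M(S^2,n)$, and each of its nontrivial elements is pseudo-Anosov.
\end{thm}

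\begin{thm}[Whittlesey]\label{genus}
Let $\rho\colon M(\Sigma_2)\to Sp(4,\Z_3)$ be the action on $H_1(\Sigma_2;\Z_3)$. Then $\Br(\Sigma_2)\cap\ker\rho$ is a nontrivial normal subgroup of $M(\Sigma_2)$, and each of its nontrivial elements is pseudo-Anosov.
\end{thm}

The main task is to rule out reducible classes on the sphere. Whittlesey cuts along a reducing curve and works in the mapping class groups of the two disks relative to their boundaries. She shows that the class is a power of a Dehn twist, and then that the exponent is zero. We keep her idea of forgetting a point on one side of the curve to control the other side, but we apply it only once, and to a fundamental group. What remains is the fact that centralizers of nontrivial elements in free groups are cyclic. The whole argument is Theorem \ref{key}.

The other close precedent is the proof by Kent, Leininger and Schleimer \cite{KLS} of Kra's theorem \cite{Kra} that pushing a point around a filling loop gives a pseudo-Anosov class (see also \cite[Section 14.1]{FM}). They observe that if pushing along $w$ preserves a subsurface containing the point, then $w$ normalizes the fundamental group of that subsurface, and they determine the normalizer using hyperbolic geometry. We use the same subgroup and the same conjugation formula. Here, however, a second forgetful map shows that $w$ \emph{centralizes} the subgroup. We therefore need neither their description of stabilizers nor Kra's theorem.

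In genus two, \cite{W} proves that reducible classes project to reducible classes by finding generators for curve stabilizers. We replace this by the standard observation that pseudo-Anosov maps lift through the hyperelliptic cover. Nontriviality comes from a nested commutator, as in \cite{W}, but taken in a free group, where it is easily checked for every $n$.

We quote three classical results, all of which are also used in \cite{W}: Thurston's classification, the Birman exact sequence, and the Birman--Hilden homomorphism. The last is needed even to define $\Br(\Sigma_2)$.

\section{Definitions and background}

All homeomorphisms preserve orientation. Fix a set $P=\{y_1,\dots,y_n\}\subset S^2$ with $n\ge5$. The group $M(S^2,n)$ consists of the homeomorphisms of the pair $(S^2,P)$ up to isotopy relative to $P$. Its subgroup $M_p(S^2,n)$ consists of the classes that fix every point of $P$. We write $[f]$ for the class of $f$. For $y\in P$, allowing isotopies to move $y$ defines the forgetful homomorphism
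\[
L_y\colon M_p(S^2,n)\to M_p(S^2,n-1).
\]

\begin{defn}
The \emph{Brunnian subgroup} of $M(S^2,n)$ is
\[
\Br(S^2,n)=\bigcap_{y\in P}\ker L_y .
\]
It is normal in $M(S^2,n)$, because conjugation by $[g]$ takes $\ker L_y$ to $\ker L_{g(y)}$.
\end{defn}

A simple closed curve in $S^2\setminus P$ is \emph{essential} if it has at least two points of $P$ on each side. A homeomorphism is \emph{pseudo-Anosov} if it preserves two transverse measured foliations and multiplies their measures by $\lambda$ and $\lambda^{-1}$ for some $\lambda>1$. The foliations may have pronged singularities, with one-pronged singularities allowed only at marked points. A mapping class is pseudo-Anosov if it has such a representative.

\begin{thm}[Thurston; see {\cite[Theorem 13.2]{FM}}]\label{NT}
An element of $M(S^2,n)$ that is not pseudo-Anosov is either \emph{periodic}, meaning that it has finite order, or \emph{reducible}, meaning that some representative permutes a nonempty finite family of disjoint essential simple closed curves.
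\end{thm}

Let $\Sigma_2$ be the closed orientable surface of genus two, and let $M(\Sigma_2)$ be its mapping class group. Let $\pi\colon\Sigma_2\to S^2$ be the double cover branched over a six-point set $P$. Its deck transformation is the hyperelliptic involution $i$, which acts on $H_1(\Sigma_2;\Z)$ as $-I$.

\begin{thm}[Birman--Hilden \cite{BH}; see {\cite[Section 9.4]{FM}}]\label{BH}
Every homeomorphism $h$ of $(S^2,P)$ has two lifts $\tilde h$ and $i\tilde h$ to $\Sigma_2$. There is a surjective homomorphism $p\colon M(\Sigma_2)\to M(S^2,6)$, with kernel $\{1,[i]\}$, that sends the class of either lift to $[h]$.
\end{thm}

\begin{defn}
The \emph{Brunnian subgroup} of $M(\Sigma_2)$ is the normal subgroup $\Br(\Sigma_2)=p^{-1}(\Br(S^2,6))$.
\end{defn}

\section{Preliminaries on point pushing}

Choose $b\in P$. We use $b$ as a base point and remove the other marked points:
\[
X=S^2\setminus(P\setminus\{b\}),\qquad G=\pi_1(X,b).
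\]
The group $G$ is free of rank $n-2$. In particular it is torsion free, and the centralizer of each nontrivial element is cyclic. Every $[f]\in M_p(S^2,n)$ induces an automorphism $f_*$ of $G$. For $a\in P\setminus\{b\}$, filling in the puncture $a$ induces a homomorphism
\[
q_a\colon G\to\pi_1(X\cup\{a\},b).
\]

Given $w\in G$, take an isotopy $h_t$ of $S^2$ that starts at the identity, fixes $P\setminus\{b\}$, and moves $b$ along a loop representing $w^{-1}$. Put $\Push(w)=[h_1]$.

\begin{lemma}[Birman \cite{B}; see {\cite[Theorem 4.6]{FM}}]\label{birman}
For a sphere with at least four marked points, $\Push$ is a well defined isomorphism from $G$ onto $\ker L_b$.
\end{lemma}

If $\alpha$ is a loop at $b$, then $h_t\circ\alpha$ is a homotopy from $\alpha$ to $h_1\circ\alpha$ during which the base point travels along $w^{-1}$. This gives the familiar formula
\begin{equation}\label{conj}
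\Push(w)_*(\alpha)=w\alpha w^{-1}\qquad(\alpha\in G).
\end{equation}

\section{Nontrivial Brunnian classes of $S^2$ are neither periodic nor reducible}

By Lemma \ref{birman}, $\Br(S^2,n)$ embeds in a free group, so its nontrivial elements have infinite order.

\begin{thm}\label{key}
Let $n\ge5$. If $[f]\in\Br(S^2,n)$ and $f$ leaves an essential simple closed curve $E$ invariant, then $[f]=1$.
\end{thm}

\begin{proof}
Since $n\ge5$, the curve $E$ bounds a closed disk $D$ containing at least three points of $P$. Choose the base point $b$ among them, and choose distinct points $a,z\in P$ outside $D$. Put $Y=D\cap X$. This is a disk with at least two punctures, so $H=\pi_1(Y,b)$ is nonabelian.

The plane $S^2\setminus\{z\}$ retracts onto $D$ by a map sending everything outside $D$ to $E$. This map restricts to a retraction of $X\cup\{a\}$ onto $Y$. Hence $H$ is a subgroup of $G$ on which $q_a$ is injective. Since $f$ preserves $E$ and fixes $b$, it preserves $D$, and so $f_*(H)=H$.

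\emph{Forget $a$.} There is an isotopy from $f$ to the identity fixing $P\setminus\{a\}$, so $q_a\circ f_*=q_a$. For $\alpha\in H$, the elements $f_*(\alpha)$ and $\alpha$ thus lie in $H$ and have the same image under $q_a$. Therefore $f_*$ is the identity on $H$.

\emph{Forget $b$.} By Lemma \ref{birman}, $[f]=\Push(w)$ for some $w\in G$. By \eqref{conj}, $f_*$ is conjugation by $w$.

The centralizer of $w$ in the free group $G$ therefore contains the nonabelian group $H$. Hence $w=1$, and $[f]=1$.
\end{proof}

Now suppose that $[g]\in\Br(S^2,n)$ is reducible, with $g$ permuting a finite family of essential curves. Some power $g^m$, $m\ge1$, leaves one of the curves invariant. Then $[g]^m=1$ by Theorem \ref{key}, and so $[g]=1$. By Theorem \ref{NT}, every nontrivial element of $\Br(S^2,n)$ is pseudo-Anosov. This proves Theorem \ref{sphere} except for nontriviality.

\begin{rmk}
The points $a$ and $b$ can always be chosen different from $y_n$. The same proof therefore applies to the larger group $\bigcap_{j<n}\ker L_{y_j}$; compare the observation of Lee and Song \cite{LS} that Whittlesey's argument adapts to Brunnian braids in the disk. The hypothesis $n\ge5$ cannot be dropped, since $M_p(S^2,3)$ is trivial and so every Dehn twist on the four-punctured sphere is Brunnian.
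\end{rmk}

\section{Pseudo-Anosov classes lift to the genus two surface}

The following is a standard construction; see \cite[Section 14.1]{FM}.

\begin{lemma}\label{lift}
If $\varphi\in M(\Sigma_2)$ and $p(\varphi)$ is pseudo-Anosov, then so is $\varphi$.
\end{lemma}

\begin{proof}
Let $h$ be a pseudo-Anosov representative of $p(\varphi)$. By Theorem \ref{BH}, one of the two lifts of $h$ represents $\varphi$. Pull the measured foliations of $h$ back by $\pi$. Away from the branch points, $\pi$ is a local homeomorphism. Over a branch point with $k\ge1$ prongs we obtain $2k$ prongs, which is a regular point when $k=1$. The pullbacks are thus transverse measured foliations on $\Sigma_2$ without one-pronged singularities. Each lift of $h$ preserves them and scales their measures by the same factors $\lambda$ and $\lambda^{-1}$ as $h$.
\end{proof}

The subgroup $\Br(\Sigma_2)\cap\ker\rho$ is an intersection of normal subgroups, so it is normal. Let $\varphi$ be a nontrivial element of it. Since $\rho([i])=-I\ne I$, we have $\varphi\ne[i]$. Hence $p(\varphi)$ is a nontrivial element of $\Br(S^2,6)$. It is pseudo-Anosov by Section 4, and so $\varphi$ is pseudo-Anosov by Lemma \ref{lift}. This proves Theorem \ref{genus} except for nontriviality.

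\section{Nontriviality}

Take $b=y_n$ and write
\[
G=\langle x_1,\dots,x_{n-1}\mid x_1\cdots x_{n-1}=1\rangle,
\]
where $x_j$ is a standard loop around $y_j$. Define nested commutators by
\[
w_2=[x_1,x_2],\qquad w_j=[w_{j-1},x_j]\quad(3\le j\le n-1),
\]
and put $w=w_{n-1}$.

Every $w_j$ is nontrivial. This holds for $w_2$ because $x_1$ and $x_2$ belong to a free basis of $G$. For the inductive step, note that $x_j$ has nonzero image in $G/[G,G]\cong\Z^{n-2}$. Its centralizer is cyclic, so it meets $[G,G]$ trivially. The nontrivial commutator $w_{j-1}$ therefore does not commute with $x_j$, which says that $w_j\ne1$.

By Lemma \ref{birman}, $\Push(w)$ is a nontrivial element of $\ker L_b$. Now let $a=y_j$ with $j<n$. The map $q_a$ kills $x_j$, so it kills $w$. The isotopy defining $\Push(w)$ shows that $L_a(\Push(w))$ is the push of $b$ along $q_a(w)=1$ in the sphere marked by $P\setminus\{a\}$. It is therefore trivial. Thus $\Push(w)$ is a nontrivial element of $\Br(S^2,n)$, and the proof of Theorem \ref{sphere} is complete.

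Finally, let $n=6$ and choose $\varphi\in M(\Sigma_2)$ with $p(\varphi)=\Push(w)$. Then $\varphi$ lies in $\Br(\Sigma_2)$, and it has infinite order because $\Push(w)$ does. Since $Sp(4,\Z_3)$ is finite, a positive power of $\varphi$ lies in $\ker\rho$. This power is a nontrivial element of $\Br(\Sigma_2)\cap\ker\rho$, which completes the proof of Theorem \ref{genus}. \qed

\end{document}
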